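\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\sub}[1]{\bigskip\noindent{\it #1}\par\nopagebreak\medskip}

\title{\bf The Sign of Gravitational Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gravitational energy $E_G$ of a stationary spacetime is its total mass less the matter energy measured by observers at rest. Katz found $E_G<0$ for several special classes of metrics and suggested that the usual energy conditions make it negative in general.

We construct exact, smooth, asymptotically flat spacetimes in which it is positive. One family is static and obeys the weak and strong energy conditions. Two others also obey the dominant condition. They have positive gravitational energy for static observers on a slightly tilted cut, and for zero angular momentum observers on the maximal cut, respectively. In weak fields the condition that the absolute values of the principal pressures sum to at most the energy density gives $E_G<0$ on the untilted cut, and its constant is sharp.

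We also prove $E_G<0$ in the full nonlinear theory, without conformal flatness. It holds on every cut, with no spatial symmetry, if the dominant condition holds, pressures are non-negative and redshifts are at most $1/30$. For axisymmetric fluids with any law of rotation it holds up to redshift $1$.

\medskip\noindent PACS numbers 04.20.-q, 04.20.Cv
\end{abstract}

\section{Introduction}

This paper concerns isolated bodies in stationary spacetimes without horizons or ergoregions.

In Newton's theory any distribution of positive mass has negative potential energy. In Einstein's theory stresses and currents gravitate too, and the sign is no longer evident. Let $w^\mu$ be the 4-velocity of observers who follow the timelike Killing field. On a spacelike hypersurface, or cut, they find a matter energy $E_M$, and the remainder of the total mass $M$ is the gravitational energy:\footnote{We set $G=c=1$ and use the signature $+---$. Greek indices run from $0$ to $3$ and Latin ones from $1$ to $3$.}
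\begin{equation}
E_M=\int T^\mu_\nu w^\nu\sqrt{-g}\,dV_\mu,\qquad E_G=M-E_M .
\end{equation}
This is Katz's extension \cite{Ka} of the definition used for spherical stars by Misner, Thorne and Wheeler \cite{MTW}. Replacing $w^\mu$ by the unit normal of the cut defines a second energy, $\tilde E_G$ \cite{KLB}. For a rotating axisymmetric body the normals of the maximal cut are the zero angular momentum observers, or ZAMOs.

The spherical case is well understood; Bizo\'n, Malec and \'O Murchadha \cite{BMO} bounded the binding energy from below. Katz treated conformastationary metrics and weak fields of perfect fluids, and conjectured that reasonable energy conditions always give $E_G<0$. Katz, Lynden-Bell and Bi\v c\'ak \cite{KLB,LKB} expressed $E_G$ and $\tilde E_G$ through a conformal factor and left the general sign open. Their formula appears to give $E_G<0$ for static bodies of any shape. However, it contains a boundary condition that can be met only if space is conformally flat, as we explain in section 7.

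We show that the usual energy conditions do not fix the sign.

\medskip\noindent
{\bf A.} {\it There are smooth asymptotically flat solutions of Einstein's equations on $\mathbb R^4$, with spatially compact sources and arbitrarily small redshifts, of each of the following kinds.

(a) Static, obeying the weak and strong energy conditions, with $E_G>0$ on every cut. Given any $\kappa>1$, the sum of the absolute values of the principal pressures can be kept at most $\kappa$ times the energy density.

(b) Stationary, obeying the dominant and strong energy conditions, with $E_G>0$ on a cut whose tilt is as small as we please.

(c) Stationary and axisymmetric, obeying the dominant and strong energy conditions, with $\tilde E_G>0$ for ZAMOs on the maximal cut.}
\medskip

We also give conditions that do fix it. Let $Z$ be the largest redshift of an observer at rest, seen from infinity. ``Non-negative pressures'' means $T_{\mu\nu}V^\mu V^\nu\ge0$ for all spacelike $V^\mu$. This holds for collisionless matter, and for perfect fluids with pressure $p\ge0$ and proper energy density $e\ge0$.

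\medskip\noindent
{\bf B.} {\it If the dominant energy condition holds, the pressures are non-negative and $Z\le1/30$, then $E_G<0$ on every cut. No spatial symmetry is needed.}

\medskip\noindent
{\bf C.} {\it An axisymmetric perfect fluid in circular motion with $0\le p\le e$ and $Z\le1$ has $E_G<0$, whatever its shape, equation of state and law of rotation.}

\medskip\noindent
{\bf D.} {\it If the stress bound in} A(a) {\it holds with $\kappa=1$, then to leading order in a weak field $E_G\le-M^2/2d_0$ on the untilted cut, where $d_0$ is the diameter of the source.}
\medskip

Statements B and C are exact. They are proved in sections 3 and 4, D in section 5 and A in section 6.

\section{Field equations and observers}

We consider smooth metrics on $\mathbb R\times\mathbb R^3$ of the form
\begin{equation}\label{metric}
ds^2=e^{-2u}(dt-A_kdx^k)^2-e^{2u}h_{kl}dx^kdx^l ,
\end{equation}
with $t=0$ spacelike. The source is non-zero and spatially compact. At large coordinate radius $R$ we assume the standard behaviour
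\begin{equation}\label{fall}
u=M/R+O(R^{-2}),\qquad A_k=O(R^{-2}),\qquad h_{kl}=\delta_{kl}+O(R^{-2}),
\end{equation}
each derivative gaining a power of $1/R$. The largest redshift is $Z=\sup(e^u-1)$. Except in section 4, norms, derivatives and volume integrals refer to $h$.

Let $\rho$, $J_k$ and $s_{kl}$ be $4\pi e^{2u}$ times the energy density, energy flux and stress in the orthonormal frame of an observer at rest. Set
\[
S=s_{kk},\quad \sigma=\rho+S,\quad B=\tfrac12e^{-2u}\curl A,\quad X=|\nabla u|^2,\quad Y=|B|^2 .
\]
In the projection formalism \cite{Ge,KLB}, Einstein's equations are
\begin{gather}
-\nabla^2u=\sigma-2Y,\qquad \curl(e^{-2u}B)=-2e^{-2u}J,\label{E1}\\
{\cal G}_{kl}=2(s_{kl}+\nabla_ku\nabla_lu+B_kB_l)-(X+Y)h_{kl}.\label{E2}
\end{gather}
Here ${\cal G}_{kl}$ is the Einstein tensor of $h$. The scalar curvature of $h$ is therefore
\begin{equation}\label{scal}
{\cal R}=2(X+Y)-4S .
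\end{equation}

To a cut $t=\tau({\bf x})$ we associate the vector $a=e^{-2u}(A-\nabla\tau)$. The cut is spacelike when $|a|<1$, and on it
\begin{equation}
4\pi E_M=\int e^u(\rho+a\cdot J).
\end{equation}
Let $g$ be a function of compact support. Multiplying the second of equations (\ref{E1}) by $g^2(A-\nabla\tau)$ and integrating by parts gives
\begin{equation}\label{mag}
\int g^2Y=-\int g^2a\cdot J-\int g\,B\cdot(\nabla g\times a).
\end{equation}
This holds even if $\tau$ is only Lipschitz. Likewise $\int Y=-\int a\cdot J$, since $A$ decays and $e^{-2u}J$ is divergenceless with compact support. The first of equations (\ref{E1}) gives $4\pi M=\int(\sigma-2Y)$. Hence
\begin{equation}\label{EG}
-4\pi E_G=\int\big[(e^u-1)(\rho+a\cdot J)+Y-S\big].
\end{equation}
To prove $E_G<0$ we thus need an upper bound on the integrated pressure $\int S$.

\section{Stationary spacetimes without spatial symmetry}

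Assume the hypotheses of B. Then $T_{\mu\nu}$ is a positive semidefinite form and no pressure exceeds the energy density, so
\begin{equation}\label{cond}
s_{kl}\ge0,\qquad |J|^2\le\rho S,\qquad |J|\le\rho,\qquad 2|J|\le\sigma,\qquad \sigma\ge\tfrac43S .
\end{equation}

\sub{(i) An auxiliary cut built from light rays}

We first show that $u\ge0$ and that, given a compact set and $\eta>0$, there is a Lipschitz $\tau$ with
\begin{equation}\label{gauge}
|a|\le2u+\eta
\end{equation}
almost everywhere on that set. The argument uses a volume comparison of Bishop's type. See \cite{Gr} for such comparisons on null cones and \cite{BF} for static spacetimes.

Along a future-directed null curve $dt=A_kdx^k+e^{2u}|d{\bf x}|$. This defines a complete Finsler metric. Its distance $\Theta({\bf x},{\bf y})$ is the least time in which light can go from ${\bf x}$ to ${\bf y}$, and by Fermat's principle the fastest paths are null geodesics. Fix ${\bf x}$. For ${\bf y}$ outside the cut locus, which has measure zero, the fastest ray is unique and has no conjugate points. If $n$ is its initial unit direction, the first variation formula gives $-\nabla_{\bf x}\Theta=A+e^{2u}n$.

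Define $-\tau({\bf x})$ to be the average of $\Theta({\bf x},{\bf y})$ over the ball $|{\bf y}|\le R_0$, with weight $e^{2u({\bf y})}dV_h$. Then $-a({\bf x})$ is the corresponding average of $n$.

Let $\lambda$ be the affine parameter for unit Killing energy. Along a ray, static observers measure the length $e^ud\lambda$. By Raychaudhuri's equation and the null energy condition, a pencil of solid angle $d\Omega$ has cross-section at most $e^{2u({\bf x})}\lambda^2d\Omega$. Since proper volume is $e^{3u}dV_h$,
\[
e^{2u({\bf y})}dV_h({\bf y})\le e^{2u({\bf x})}\lambda^2\,d\lambda\,d\Omega .
\]
Now let $R_0\to\infty$, with ${\bf x}$ in the given compact set. The total weight of the ball is $\frac43\pi R_0^3(1+o(1))$, and on it $\Theta\le R_0(1+o(1))$. A fastest ray leaves any fixed compact set for good after a bounded time, while $d\lambda/dt$ is bounded and tends to $1$ at infinity. So $\lambda\le R_0(1+o(1))$ as well, uniformly in ${\bf x}$.

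It follows that the probability density of $n$ with respect to $d\Omega/4\pi$ is at most $e^{2u({\bf x})}(1+o(1))$. This forces $u\ge0$. Under such a bound the mean of $n$ is longest when $n$ is uniform on a spherical cap. Thus $|a|\le1-e^{-2u}+o(1)$, which gives (\ref{gauge}).

\sub{(ii) A Hardy inequality}

Since $u\le\ln(31/30)<1/30$, we can choose $\eta>0$ so that $U=u+\eta\le1/30$. For $f$ of compact support write $f=\sqrt U g$. By (\ref{E1}),
\[
\int|\nabla f|^2=\int\Big[U|\nabla g|^2+\Big(\frac X{4U}+\frac\sigma2-Y\Big)g^2\Big].
\]
In (\ref{mag}) use the auxiliary cut, with $|a|\le2U$ on the support of $g$. The last term there is at most $\frac12\int(g^2Y+|a|^2|\nabla g|^2)$. Hence
\[
2\int g^2Y\le\int\big(4U\sigma g^2+8U^2|\nabla g|^2\big)\le\int\big(4U\sigma g^2+U|\nabla g|^2\big).
\]
Combining the two relations,
\[
\int|\nabla f|^2\ge\int\Big[\frac X{4U^2}+\Big(\frac1{2U}-4\Big)\sigma+\frac YU\Big]f^2 .
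\]
As $11\sigma\ge14S$, we obtain
\begin{equation}\label{hardy}
\int|\nabla f|^2\ge\int Hf^2,\qquad H\equiv14S+225X+30Y .
\end{equation}
This extends to $\dot H^1$, the completion of the compactly supported fields in the norm $\|\nabla f\|_{L^2}$.

\sub{(iii) The integrated pressure}

Witten's identity \cite{Wi} for $h$, which has zero mass, bounds a weighted integral of $S$ from below. To get the opposite inequality we let the Dirac operator act on spinors with a vector index.\footnote{Mass formulas from Weitzenb\"ock identities on other bundles have been studied by Herzlich \cite{He}.}

Let $\hat\sigma_k$ be the Pauli matrices, $I_k$ the spin 1 generators acting on the vector index, and ${\cal D}=i\hat\sigma_k\nabla_k$. In three dimensions the curvature of this bundle is
$[\nabla_k,\nabla_l]=-i\epsilon_{klm}{\cal G}_{mn}(\frac12\hat\sigma_n+I_n)$. Therefore
\begin{equation}\label{weitz}
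{\cal D}^2=\nabla^*\nabla+{\cal W},\qquad {\cal W}=-{\cal G}_{kl}\big(\tfrac12\delta_{kl}+\hat\sigma_kI_l\big).
\end{equation}
Without the $I_l$ this is Lichnerowicz's formula, with ${\cal W}={\cal R}/4$.

A vector-spinor splits into parts of spin $\frac12$ and $\frac32$, $\Psi=\psi+\psi'$, and $\nabla$ preserves the splitting. Put $x=|\psi|$ and $y=|\psi'|$. Suppose first that ${\cal G}$ is the projector on the third axis, so that ${\cal W}=-\frac12-\hat\sigma_3I_3$. On states of helicity $\pm\frac32$ this equals $-\frac32$. For helicity $\frac12$, the states of spin $\frac12$ and $\frac32$ are
\[
\sqrt{\tfrac23}\,|{\downarrow},1\rangle-\sqrt{\tfrac13}\,|{\uparrow},0\rangle\qquad{\rm and}\qquad
\sqrt{\tfrac13}\,|{\downarrow},1\rangle+\sqrt{\tfrac23}\,|{\uparrow},0\rangle .
\]
In this basis ${\cal W}$ has diagonal elements $\frac16$, $-\frac16$ and off-diagonal element $\sqrt2/3$. Helicity $-\frac12$ is the same up to a phase.

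By (\ref{E2}) and $s_{kl}\ge0$, the actual ${\cal G}$ is a linear combination of such projectors. The coefficients have sum $2S-X-Y$, and their absolute values have sum at most $2S+3X+3Y$. Thus
\begin{gather}
\langle{\cal W}\Psi,\Psi\rangle\ge\tfrac16(2S-X-Y)x^2-(2S+3X+3Y)\Big(\tfrac{2\sqrt2}3xy+\tfrac32y^2\Big),\label{alg}\\
\|{\cal W}\|\le\tfrac32(2S+3X+3Y)\le\tfrac14H .\label{norm}
\end{gather}
From (\ref{hardy}), (\ref{norm}) and Kato's inequality $|\nabla|\Phi||\le|\nabla\Phi|$, every compactly supported vector-spinor $\Phi$ satisfies
\begin{equation}\label{coer}
\int|{\cal D}\Phi|^2\ge\tfrac34\int|\nabla\Phi|^2 .
\end{equation}

We can now solve ${\cal D}\Psi=0$ as in the spinor proof of positive mass \cite{Wi,PT}. Take a smooth unit field $\Psi_0$ of pure spin $\frac12$ with $\nabla\Psi_0=O(R^{-3})$, as (\ref{fall}) allows. By (\ref{coer}), $\int|{\cal D}\Psi|^2$ has a minimizer in $\Psi_0+\dot H^1$. The field $\Xi={\cal D}\Psi$ is square integrable and ${\cal D}\Xi=0$. Applying (\ref{coer}) to cut-offs of $\Xi$ shows that $\nabla\Xi=0$, hence $\Xi=0$.

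The identity (\ref{weitz}) and Lichnerowicz's formula can be integrated without boundary terms. This is true for $\Psi_0$ plus a compactly supported field because $\nabla\Psi_0=O(R^{-3})$, and it extends to $\Psi_0+\dot H^1$ by (\ref{hardy}). We get
\begin{gather}
0=\int\big(|\nabla\psi|^2+|\nabla\psi'|^2+\langle{\cal W}\Psi,\Psi\rangle\big),\label{zero}\\
\int|\nabla\psi|^2\ge-\tfrac14\int{\cal R}x^2=\tfrac12\int(2S-X-Y)x^2 .\label{lich}
\end{gather}
In (\ref{zero}), estimate two thirds of the first term by (\ref{lich}). For the remaining third use (\ref{hardy}) with $f=x-1$, and for the second term use it with $f=y$. With (\ref{alg}) this gives $\int(c_SS+c_XX+c_YY)\le0$, where
\begin{align*}
c_S&=x^2+\tfrac{14}3(x-1)^2+11y^2-\tfrac{4\sqrt2}3xy,\\
c_X&=-\tfrac12x^2+75(x-1)^2+\tfrac{441}2y^2-2\sqrt2\,xy,\\
c_Y&=-\tfrac12x^2+10(x-1)^2+\tfrac{51}2y^2-2\sqrt2\,xy .
\end{align*}
Minimizing each over $y$ and then over $x$,
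\begin{gather*}
c_S\ge\big(\tfrac{99}{91}+\tfrac3{14}\big)^{-1}>0.75,\qquad
c_X\ge-\big(\tfrac{882}{449}-\tfrac1{75}\big)^{-1}>-0.52,\\
c_Y\ge-\big(\tfrac{102}{59}-\tfrac1{10}\big)^{-1}>-0.62 .
\end{gather*}
The integrated pressure therefore obeys
\begin{equation}\label{virial}
\int S\le0.7\int X+0.83\int Y .
\end{equation}

\sub{(iv) The sign of $E_G$}

Return to an arbitrary spacelike cut. By (\ref{cond}), $|J|\le\frac1{10}\rho+\frac52S$. So $\rho+a\cdot J$ is non-negative and at least $0.9\,\sigma-3.4\,S$. Also $e^u-1\ge u\ge0$, and $\int u\sigma=\int(X+2uY)\ge\int X$. Since $3.4\,u<0.12$, equation (\ref{EG}) gives
\[
-4\pi E_G\ge0.9\int X+\int Y-1.12\int S .
\]
With (\ref{virial}),
\begin{equation}
E_G\le-\frac1{60\pi}\int\big(|\nabla u|^2+|B|^2\big).
\end{equation}
If the integral vanished, (\ref{E1}) would give $\sigma=0$ and there would be no source. This proves B.

\section{$E_G$ for rotating fluids}

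For an axisymmetric fluid in circular motion we take the metric in its standard form \cite{BGSM,Go},
\begin{equation}
ds^2=e^{-2v}dt^2-e^{2v}\big[W^2(d\varphi-\omega dt)^2+e^{2\zeta}(dr^2+dz^2)\big],\qquad W=re^{-\beta}.
\end{equation}
The functions depend on $r$ and $z$, and $\zeta=-\beta$ on the axis. At infinity $v-M/R$, $\beta$ and $\zeta$ are $O(R^{-2})$, and $\omega=O(R^{-3})$. The current $T^\mu_\nu w^\nu$ is conserved here, so $E_G$ does not depend on the cut \cite{KLB}.

\sub{(i) The equations}

In this section $\nabla$ and $\Delta_2$ are the flat gradient and Laplacian of the $(r,z)$ half-plane, and $\Div V=W^{-1}\nabla\cdot(WV)$. Unmarked integrals carry the measure $W\,dr\,dz\,d\varphi$. We let $\rho,J,q,P$ denote $4\pi e^{2v+2\zeta}$ times the energy density, azimuthal flux, azimuthal pressure and sum of the two meridional pressures {\it in the ZAMO frame}, and put $S=P+q$. A perfect fluid with $0\le p\le e$ satisfies
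\begin{equation}\label{fluid}
q\ge\tfrac12P\ge0,\qquad |J|\le\rho,\qquad J^2\le\rho S .
\end{equation}
No other inequality on the matter will be used. Set
\[
a=We^{2v}\omega,\qquad b=\tfrac12We^{2v}\nabla\omega,\qquad \gamma=(1-a^2)^{-1/2}.
\]
Then $e^u=\gamma e^v$, so $Z\le1$ implies $v\le\ln2$. The four elliptic Einstein equations of \cite{BGSM,Go} become
\begin{gather}
-\Div\nabla v=\rho+S+2|b|^2,\qquad \Div(We^{2v}b)=-2We^{2v}J,\label{R1}\\
\Delta_2W=2PW,\qquad \Delta_2\zeta=2q+3|b|^2-|\nabla v|^2 .\label{R2}
\end{gather}
The maximum principle, applied to $v$ and to $W-r$, gives $v\ge0$ and $\beta\ge0$.

Integrating the first of equations (\ref{R1}) gives $4\pi M=\int(\rho+S+2|b|^2)$. Multiplying the second by $\omega$ gives $\int aJ=\int|b|^2$. The matter energy for observers at rest is $4\pi E_M=\int\gamma e^v(\rho+aJ)$. Hence
\begin{equation}\label{EGrot}
-4\pi E_G=\int\big[\gamma e^v(\rho+aJ)-\rho-2aJ-S\big].
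\end{equation}

\sub{(ii) The integrated pressure}

Integrate over the half-plane the first of equations (\ref{R2}), the same equation times $e^\beta$, and the second times $r$. Using $e^\beta\Delta_2W=r|\nabla\beta|^2-r\Delta_2\beta-2\partial_r\beta$, we find\footnote{The weight $r$ is Brill's device \cite{Br}. Relations of this kind belong to the family of relativistic virial identities \cite{GB}.}
\begin{align*}
\int P&=\pi\int_{\rm axis}(1-e^{-\beta})\,dz,\\
\int e^\beta\big(P-\tfrac12|\nabla\beta|^2\big)&=\pi\int_{\rm axis}\beta\,dz,\\
\int e^\beta\big(q+\tfrac32|b|^2-\tfrac12|\nabla v|^2\big)&=-\pi\int_{\rm axis}\beta\,dz .
\end{align*}
Add these with weights $\frac32$, $-\frac12$, $1$. The right hand side is non-positive, since $1-e^{-\beta}\le\beta$. On the left, $e^\beta(q-\frac12P)\ge q-\frac12P$. With $x=e^{\beta/2}$ we obtain
\[
\int\big(S+\tfrac32|b|^2\big)\le\int\big(\tfrac12x^2|\nabla v|^2-|\nabla x|^2\big).
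\]
Because $\sqrt5\ln2+0.01<\pi/2$, the function $F=\sin(\sqrt5\,v+0.01)$ is positive and satisfies $-\Div\nabla F\ge5|\nabla v|^2F$. Expanding $\int|\nabla f-f\nabla F/F|^2\ge0$ with $f=x-1$ then gives
\[
\int|\nabla x|^2\ge5\int(x-1)^2|\nabla v|^2 .
\]
Finally $\frac12x^2-5(x-1)^2\le\frac59$ for all $x$. Therefore
\begin{equation}\label{virrot}
\int\big(S+\tfrac32|b|^2\big)\le\tfrac59\int|\nabla v|^2 .
\end{equation}

\sub{(iii) The sign of $E_G$}

By (\ref{R1}), $\int|\nabla v|^2=\int v(\rho+S+2|b|^2)$. So (\ref{EGrot}) can be written
\[
-4\pi E_G=\int{\cal M}+\int|\nabla v|^2-\int\big(\tfrac{17}{10}S+2v|b|^2\big),
\]
where
\[
{\cal M}=(e^v-1-v)\rho+e^v(\gamma-1)(\rho+aJ)-(2-e^v)aJ+\big(\tfrac7{10}-v\big)S .
\]
Where $aJ\le0$, every term of ${\cal M}$ is non-negative. Where $aJ>0$, use $\gamma-1\ge\frac12a^2$, $e^v\ge2-e^v$ and $\frac7{10}-v\ge\ln2-v\ge\frac12(2-e^v)$. With (\ref{fluid}) these give
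\[
{\cal M}\ge\tfrac12(2-e^v)(a^2\rho-2aJ+S)\ge0 .
\]
Since $2v<\frac{17}{10}\cdot\frac32$, inequality (\ref{virrot}) bounds the subtracted integral by $\frac{17}{18}\int|\nabla v|^2$. Hence
\begin{equation}
E_G\le-\frac1{72\pi}\int|\nabla v|^2<0 ,
\end{equation}
which proves C.

\section{$E_G$ of a weak field with large stresses}

We return to the notation of section 2. Consider a family of metrics depending smoothly on a parameter $\epsilon$ and equal to the Minkowski metric at $\epsilon=0$. The sources lie in a fixed compact set, and (\ref{fall}) holds uniformly, together with its $\epsilon$-derivatives. Write
\[
\langle f,g\rangle=\frac1{4\pi}\iint\frac{f({\bf x})\cdot g({\bf x}')}{|{\bf x}-{\bf x}'|}\,d^3x\,d^3x',
\]
with all indices contracted. In leading order expressions, $\rho,J,s,S,\sigma$ stand for their coefficients of $\epsilon$. To this order $\partial_ks_{kl}=0$.

\sub{(i) The energy in terms of the source}

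By (\ref{E1}), $\int X=\epsilon^2\langle\sigma,\sigma\rangle$ and $\int Y=4\epsilon^2\langle J,J\rangle$, up to $O(\epsilon^3)$. By (\ref{scal}), the exact pressure integral in (\ref{EG}) equals $\frac12\int(X+Y)-\frac14\int{\cal R}$.

To evaluate $\int{\cal R}$, put $h=\delta+\epsilon h_1+\cdots$. The variation $\delta\int{\cal R}=-\int{\cal G}^{kl}\delta h_{kl}$ has no boundary term, by (\ref{fall}). It gives $\int{\cal R}=-\epsilon^2\int s\cdot h_1+O(\epsilon^3)$. The linearized Ricci tensor is $-\frac12\nabla^2h_1$ plus a symmetrized gradient, and it equals $2(s-S\delta)$. Contract this equation with the divergenceless tensor $(-\nabla^2)^{-1}s$ and integrate. The result is
\[
\int s\cdot h_1=4\langle s,s\rangle-4\langle S,S\rangle .
\]
On a fixed cut $a=-\nabla\tau+O(\epsilon)$. So (\ref{EG}) becomes $-4\pi E_G=\epsilon^2Q+O(\epsilon^3)$, with
\begin{equation}\label{Q}
Q=\tfrac12\langle\rho,\rho\rangle+\tfrac12\langle S,S\rangle-\langle s,s\rangle+2\langle J,J\rangle-\langle\sigma,J\cdot\nabla\tau\rangle .
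\end{equation}
For $\tau=0$ this is the integral of Katz's weak field density \cite{Ka}.

The normal to $t=0$ moves with velocity $-a$ relative to the observers at rest. Using it in their place changes $4\pi E_M$ by $\int a\cdot J=-\int Y$, up to $O(\epsilon^3)$. Thus on that cut
\begin{equation}\label{Qt}
-4\pi\tilde E_G=\epsilon^2\big(Q-4\langle J,J\rangle\big)+O(\epsilon^3).
\end{equation}

\sub{(ii) A condition on the principal pressures}

Let $\tau=0$, and let the eigenvalues $p_k$ of $s$ satisfy $\sum|p_k|\le\rho$. Mark values at ${\bf x}'$ by a prime, and let $\theta_{kl}$ be the angles between the principal axes at the two points. Then
\[
\rho\rho'+SS'-2s\cdot s'=\rho\rho'-\sum_{k,l}p_kp'_l\cos2\theta_{kl}\ge0 .
\]
The sum of the first three terms of (\ref{Q}) can therefore only decrease if $|{\bf x}-{\bf x}'|$ is replaced by the diameter $d_0$. After this replacement the stresses drop out, because a divergenceless $s_{kl}$ of compact support has $\int s_{kl}=0$. As $\langle J,J\rangle\ge0$, we get $Q\ge(\int\rho)^2/8\pi d_0$, that is,
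\begin{equation}
E_G\le-\frac{M^2}{2d_0}+O(\epsilon^3).
\end{equation}
This proves D.

\section{Spacetimes with positive gravitational energy}

The self-energy of a thin ring grows like the logarithm of its inverse thickness. By (\ref{Q}), pressure along the ring lowers the coefficient of that logarithm and can reverse its sign. We shall hold such a ring in a medium whose contribution to $Q$ stays bounded. We specify the metric and read off the source from Einstein's equations, so the source is automatically conserved.

\sub{(i) The metric}

In cylindrical coordinates let
\[
d^2=(r-1)^2+z^2,\qquad D=\sqrt{d^2+\delta^2},\qquad 0<\delta<\tfrac14 .
\]
Let $\chi(d)$ be a smooth cut-off, equal to $1$ for $d\le\frac14$ and to $0$ for $d\ge\frac12$. For a smooth periodic $f(\varphi)\ge0$ put
\[
L=-f\chi\ln D,\qquad \mu=2\delta^2\chi/D^4 .
\]
Let $\rho_0(R)$ be smooth and non-increasing, equal to $1$ for $R\le2$ and to $0$ for $R\ge3$. Let $\Phi$ be the decaying solution of the flat equation $-\nabla^2\Phi=\rho_0$. Let $\chi_0(R)$ be smooth, equal to $0$ for $R\le1$ and to $1$ for $R\ge2$.

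Given constants $\kappa\ge1$, $\nu$ and $K,K'>0$, define $m$ by $K'\Phi=m/R$ for $R\ge3$. The metric is (\ref{metric}) with
\begin{equation}\label{ring}
\begin{aligned}
u&=\epsilon\big[(1+\kappa)L+K'\Phi-K\chi D\big],& A&=-4\epsilon\nu Lr\,d\varphi,\\
h&=e^{2\zeta}(dr^2+dz^2)+r^2d\varphi^2,& \zeta&=-2\epsilon\kappa L-\epsilon^2\chi_0\frac{m^2r^2}{2R^4}.
\end{aligned}
\end{equation}
It is smooth everywhere, including the axis, near which $\zeta$ is $r^2$ times a smooth function. For $R\ge3$ it is Curzon's vacuum metric with $M=\epsilon m$.

\sub{(ii) The energy conditions}

Below, the constants in $O(1/D)$ do not depend on $\delta$, $K$ or $K'$. First derivatives of $L$ are $O(1/D)$, and so are second derivatives that contain a $\partial_\varphi$. Moreover $-(\partial_r^2+\partial_z^2)L=f\mu+O(1/D)$.

To first order in $\zeta$, the orthonormal components of the Einstein tensor of $h$ are
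\begin{gather*}
{\cal G}_{\varphi\varphi}=\zeta_{,rr}+\zeta_{,zz},\qquad
{\cal G}_{rr}=\frac{\zeta_{,\varphi\varphi}}{r^2}+\frac{\zeta_{,r}}r,\qquad
{\cal G}_{zz}=\frac{\zeta_{,\varphi\varphi}}{r^2}-\frac{\zeta_{,r}}r,\\
{\cal G}_{rz}=\frac{\zeta_{,z}}r,\qquad
{\cal G}_{r\varphi}=-\Big(\frac{\zeta_{,\varphi}}r\Big)_{,r},\qquad
{\cal G}_{z\varphi}=-\frac{\zeta_{,\varphi z}}r .
\end{gather*}
By (\ref{E1}) and (\ref{E2}), the first order source is thus
\begin{equation}\label{source}
\begin{gathered}
\rho=f\mu+\rho_1+O(1/D),\qquad J=\nu f\mu\,e_\varphi+O(1/D),\\
s=\kappa f\mu\,e_\varphi\otimes e_\varphi+O(1/D),
\end{gathered}
\end{equation}
where $\rho_1=K'\rho_0+K\nabla^2(\chi D)$. The error terms vanish for $d\ge\frac12$.

We have $\nabla^2D=(d^2+2\delta^2)/D^3+(r-1)/(rD)$. So there is a constant $C$, independent of $\delta$, such that $1/D-C\le\nabla^2(\chi D)\le2/D+C$ for $R\le2$. Take $K'=CK$. Then $\rho_1\ge K/D$ in that ball. The source there is the sum of a ring, made of the terms in $\mu$, and a medium that differs from dust at rest by a relative amount $O(1/K)$.

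Each energy condition in A defines a convex cone with dust at rest in its interior. The same is true of the bound $\sum|p_k|\le\kappa\rho$. We fix $K$, independently of $\delta$, so large that the medium lies strictly inside all these cones. For fixed $\delta$ and small $\epsilon>0$ it stays inside them on $R\le2$ when the terms of higher order in $\epsilon$ are added to it.

The region $R\ge2$ needs separate attention because the density falls to zero there. In it $A=0$ and $h$ is exactly Curzon's, with Ricci tensor $2\epsilon^2m^2R^{-4}dR^2$. The exact source is therefore given by
\[
\sigma=\epsilon K'e^{-2\zeta}\rho_0,\qquad J=0,\qquad s-Sh=\epsilon^2\big(m^2R^{-4}-K'^2\Phi_{,R}^2\big)dR^2 .
\]
For $2\le R\le3$, monotonicity of $\rho_0$ gives
\[
0\le m+K'R^2\Phi_{,R}=K'\int_R^3\rho_0R^2dR\le9K'\rho_0(R).
\]
Hence $|s|=O(\epsilon)\,\sigma$ right up to the edge of the matter.

For small $\epsilon$, the exact spacetime therefore satisfies everywhere each of the above conditions that the ring alone satisfies.

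\sub{(iii) The energy}

Apart from the ring terms, the first order source is supported in $R\le3$ and bounded by a constant times $1/D$. It is therefore bounded in $L^{7/4}$ as $\delta\to0$, and by H\"older's inequality its Newtonian potential is bounded. The integral of $\mu$ is bounded too. So only products of two ring terms contribute more than $O(1)$ to (\ref{Q}).

For the same reason, the potential of $f\mu$ is $L+O(1)$. Also
\[
-\int\chi\mu\ln D\;r\,dr\,dz=2\pi\ln(1/\delta)+O(1).
\]
With a bar for the average over $\varphi$, any smooth periodic $g(\varphi)$ then gives
\[
\langle f\mu,g\mu\rangle=4\pi^2\,\overline{fg}\,\ln(1/\delta)+O(1).
\]
Take the cut $\tau=\alpha r\sin\varphi$ over the source, with $0\le\alpha<1$. Far away it can be bent slowly back to $t=0$, staying spacelike and leaving $E_M$ unchanged. Then (\ref{Q}) and (\ref{source}) give
\begin{equation}\label{Gam}
\begin{gathered}
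Q=4\pi^2\Gamma\ln(1/\delta)+O(1),\\
\Gamma=\big[\tfrac12(1-\kappa^2)+2\nu^2\big]\overline{f^2}-(1+\kappa)\nu\alpha\,\overline{f^2\cos\varphi}.
\end{gathered}
\end{equation}
Whenever $\Gamma<0$ we first choose $\delta$ so that $Q<0$, and then take $\epsilon$ small. The exact metric (\ref{ring}) has $E_G>0$, and its redshifts tend to zero with $\epsilon$. There are three cases.

\medskip
(a) Take $f=1$, $\nu=0$ and $\kappa>1$. The spacetime is static, so $E_G$ is the same on all cuts. The ring obeys the weak and strong conditions and $\sum|p_k|\le\kappa\rho$. Here $\Gamma=\frac12(1-\kappa^2)<0$.

\medskip
(b) Take $f=1+\cos\varphi$, $\kappa=1$, any $\alpha\in(0,1)$ and $\nu=\alpha/3$. The ring is the sum of two opposite beams of null dust with weights $\frac12(1\pm\nu)$, so it obeys the dominant and strong conditions. Since $\overline{f^2}=\frac32$ and $\overline{f^2\cos\varphi}=1$,
\[
\Gamma=3\nu^2-2\nu\alpha=-\alpha^2/3<0 .
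\]

(c) Take $f=1$, $\kappa=\nu=1$ and $\alpha=0$. The ring is a single beam of null dust. The spacetime is axisymmetric and invariant under $(t,\varphi)\to(-t,-\varphi)$, so $t=0$ is maximal and its normals are the ZAMOs. By (\ref{Qt}), $\tilde E_G$ is found by reversing the sign of $2\nu^2$ in (\ref{Gam}). The coefficient becomes $-2$, and $\tilde E_G>0$.

\medskip
This proves A. Case (a) also shows that the constant $\kappa=1$ in D cannot be increased.

\section{Comments}

Example (a) conflicts with the conclusion of \cite{KLB} that static systems have $E_G<0$. The argument there, equations (3.6)--(3.12) of the arXiv version, rescales the spatial metric to zero scalar curvature. It then takes the $1/R$ coefficient of the conformal potential to be the full mass $M$. But that coefficient is already determined once the potential is required to vanish at infinity. If it equals $M$, the rescaled metric is scalar-flat with zero mass, hence flat by the positive mass theorem \cite{SY}. For a static space that is not conformally flat, the mass of the rescaled metric must be added to their expression. This term is positive, and in (a) it outweighs the rest.

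The sources in section 6 are restricted only by energy conditions, as in the conjecture; no constitutive law is imposed on them. By B, those of type (b) must have negative pressure somewhere, so that hypothesis of B cannot be dropped.

Two questions remain open. The redshift limits $1/30$ and $1$ come from our estimates, and we do not know whether any limit is needed. Nor have we decided whether the dominant energy condition alone gives $E_G<0$ for observers at rest on the maximal cut. The three examples show that such a theorem would fail if the dominant condition were replaced by the weak and strong ones, if the cut were tilted, or if the observers were ZAMOs.

\begin{thebibliography}{99}
\bibitem{Ka} J. Katz, Class. Quantum Grav. {\bf 22} (2005) 5169, gr-qc/0510092.
\bibitem{MTW} C. W. Misner, K. S. Thorne and J. A. Wheeler, {\it Gravitation} (Freeman, San Francisco, 1973).
\bibitem{KLB} J. Katz, D. Lynden-Bell and J. Bi\v c\'ak, Class. Quantum Grav. {\bf 23} (2006) 7111, gr-qc/0610052.
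\bibitem{BMO} P. Bizo\'n, E. Malec and N. \'O Murchadha, Class. Quantum Grav. {\bf 7} (1990) 1953.
\bibitem{LKB} D. Lynden-Bell, J. Katz and J. Bi\v c\'ak, Phys. Rev. D {\bf 75} (2007) 024040, gr-qc/0701060.
\bibitem{Ge} R. Geroch, J. Math. Phys. {\bf 12} (1971) 918.
\bibitem{Gr} J. D. E. Grant, {\it Areas and volumes for null cones}, arXiv:1008.0524.
\bibitem{BF} S. Borghini and M. Fogagnolo, {\it Comparison geometry for substatic manifolds and a weighted isoperimetric inequality}, arXiv:2307.14618.
\bibitem{Wi} E. Witten, Commun. Math. Phys. {\bf 80} (1981) 381.
\bibitem{He} M. Herzlich, {\it Universal positive mass theorems}, arXiv:1401.6009.
\bibitem{PT} T. Parker and C. H. Taubes, Commun. Math. Phys. {\bf 84} (1982) 223.
\bibitem{BGSM} S. Bonazzola, E. Gourgoulhon, M. Salgado and J.-A. Marck, Astron. Astrophys. {\bf 278} (1993) 421.
\bibitem{Go} E. Gourgoulhon, {\it An introduction to the theory of rotating relativistic stars}, arXiv:1003.5015.
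\bibitem{Br} D. R. Brill, Ann. Phys. {\bf 7} (1959) 466.
\bibitem{GB} E. Gourgoulhon and S. Bonazzola, Class. Quantum Grav. {\bf 11} (1994) 443.
\bibitem{SY} R. Schoen and S.-T. Yau, Commun. Math. Phys. {\bf 65} (1979) 45.
\end{thebibliography}

\end{document}
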